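\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfb}{\mathsf b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
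\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\osc}{osc}

\title{Carnot tangents of gauge metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barilari, Mondino and Rizzi introduced synthetic Ricci curvature lower bounds that cover both Riemannian and sub-Riemannian manifolds. We prove a structure theorem for the non-smooth spaces of their theory. Consider an infinitesimally Hilbertian, essentially non-branching space with the measure contraction property, whose natural gauge with respect to a rectifiable reference metric is locally bounded, and whose initial covectors lie on no quadric. Then at almost every point the tangent cone is unique and is a Carnot group of step at most two, and Mitchell's dimension formula holds. The horizontal distribution is only assumed to be measurable. Its Lie bracket is constructed from the curvature bound.
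\end{abstract}

\tableofcontents

\section{Introduction}

A synthetic curvature bound raises two questions: which smooth spaces satisfy it, and what the other spaces satisfying it look like. For Riemannian Ricci bounds both have good answers. The $\CD(K,N)$ condition of Lott--Villani and Sturm \cite{LV,St} is equivalent, on manifolds, to bounds on the Ricci tensor and on the dimension. Conversely, Mondino and Naber \cite{MN}, after Cheeger and Colding \cite{CC}, proved that an infinitesimally Hilbertian $\CD(K,N)$ space has a unique, Euclidean, tangent cone at almost every point.

In sub-Riemannian geometry the role of Euclidean space is played by Carnot groups. By Mitchell's theorem \cite{Mit,Bel} these are the tangent cones at regular points, and a structure of step two, dimension $n$ and rank $k$ has Hausdorff dimension $2n-k$. The $\CD(K,N)$ condition already fails in the Heisenberg group \cite{Jui}, although modified inequalities hold there \cite{BKS}. Following a suggestion of Villani \cite{Vil}, Barilari, Mondino and Rizzi \cite{BMR} built a common framework, the conditions $\CD(\beta,n)$ and $\MCP(\beta)$ for gauge metric measure spaces. They showed that it contains the compact fat sub-Riemannian manifolds, and they proved stability and compactness theorems. Their results on tangent cones concern smooth manifolds, where Mitchell's theorem is available.

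Here we address the second question for this theory. We show that the curvature bound itself forces the infinitesimal geometry to be sub-Riemannian.

\subsection*{The class of spaces}

Let $(X,\sfd,\mm)$ be a metric measure space. As in \cite[Sec.\ 7]{BMR}, a \emph{reference metric} is a complete length metric $\sfd_R\le\sfd$ with the same topology, and the associated \emph{natural gauge} is
\[
\sfD(x,y)=\limsup_{w,w'\to x}\frac{|\sfd^2(w,y)-\sfd^2(w',y)|}{2\,\sfd_R(w,w')}.
\]
We make three assumptions on $\sfd_R$, and discuss them in Section \ref{ss:reference}.
\begin{enumerate}[(H1)]
\item \emph{Bounded gauge.} $\sfD$ is bounded on bounded sets.
\item \emph{Rectifiable reference.} Up to a null set, $X$ is covered by countably many Borel sets $U$ with $\sfd_R$-bi-Lipschitz charts $U\to\R^n$ which send $\mm|_U$ to an absolutely continuous measure.
\end{enumerate}
Condition (H1) is the boundedness required in the compactness theorems of \cite{BMR}, and it holds on every manifold of step two. Condition (H2) holds if $\sfd_R$ is a Riemannian distance and $\mm\ll\mathrm{vol}$. The dimension of the chart is denoted by $n(x)$. The $\sfd$-gradients of its coordinates have a measurable Gram matrix, whose rank $k(x)$ is the rank of the horizontal distribution.
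\begin{enumerate}[(H1),start=3]
\item \emph{Non-degeneracy.} There is a countable set $\mathcal Y\subset X$ such that, for a.e.\ $x$ with $k(x)<n(x)$, no non-zero quadratic form on $\R^{n(x)}$ vanishes on all the differentials at $x$ of the functions $\sfd(\cdot,y)$, $y\in\mathcal Y$.
\end{enumerate}
Up to sign, these differentials are the initial covectors of unit speed geodesics from $x$. Condition (H3) holds on every complete sub-Riemannian manifold. None of the three conditions is affected by a bi-Lipschitz change of $\sfd_R$. In particular they give no continuity of the distribution in charts.

\subsection*{The structure theorem}

For a bounded gauge and the usual model coefficients, both gauge conditions imply Ohta's measure contraction property (Corollary \ref{c:gauge}). We therefore assume only the latter.

\begin{theorem}[Carnot tangents]\label{t:main}
Let $(X,\sfd,\mm)$ be an infinitesimally Hilbertian, essentially non-branching $\MCP(K,N)$ space, $1<N<\infty$, with a reference metric satisfying \textup{(H1)--(H3)}. For $\mm$-a.e.\ $x\in X$ the following hold, with $n=n(x)$ and $k=k(x)$.
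\begin{enumerate}[(i)]
\item The measured tangent cone at $x$ is unique. It is a Carnot group of step at most two, dimension $n$ and rank $k$, with a left-invariant sub-Riemannian distance and a Haar measure.
\item With $Q=2n-k$,
\[
0<\liminf_{r\to0}\frac{\mm(B_r(x))}{r^{Q}}\le\limsup_{r\to0}\frac{\mm(B_r(x))}{r^{Q}}<\infty .
\]
\item $N\ge 3n-2k$.
\end{enumerate}
\end{theorem}

The number $3n-2k$ is the exponent that appears in \cite[Sec.\ 9]{BMR} for fat manifolds. The theorem separates Riemannian from sub-Riemannian behaviour at a sharp value of $N$.

\begin{corollary*}[Corollary \ref{c:gap}]
If $N<5$, almost every tangent cone is Euclidean. If $N<6$, or if $n\le3$ almost everywhere, almost every tangent cone is either Euclidean or the first Heisenberg group.
\end{corollary*}

The result has two limits. We do not know whether (H3) follows from the other assumptions. Moreover, (H1) excludes structures of step three or more.

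\subsection*{Relation with earlier work}

Mitchell's theorem and the ball-box theorem have been extended to vector fields of low regularity, see for instance \cite{KV,MM}. There the commutators exist by hypothesis. Doubling and Poincar\'e inequalities cannot replace that hypothesis, since Eriksson-Bique and Le Donne \cite{EL} constructed non-smooth sub-Riemannian manifolds of non-integer dimension with a Poincar\'e inequality.

Le Donne \cite{LD} proved that a doubling geodesic space with unique tangents has Carnot tangents almost everywhere. This was applied to $\CD$ and $\MCP$ spaces in \cite{MMR,MR}, where uniqueness of tangents and positive finite densities are assumed. In Theorem \ref{t:main} both are conclusions. Li \cite{Li} removed the uniqueness assumption for $\MCP(K,N)$ spaces of finite $N$-density. These turn out to be rectifiable, so they include no properly sub-Riemannian space.

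\subsection*{Strategy of the proof}

We use distance functions as coordinates, and split them at a typical point into horizontal ones $\varphi$ and vertical ones $z$. Any other distance function is an affine function of $(\varphi,z)$ plus a remainder $h$. By Laplacian comparison, blow-ups of $h$ are harmonic. By Rademacher's theorem for $\sfd_R$, they depend only on $\varphi$. Hence they are polynomials. By (H3), the eikonal equations of finitely many distance functions express the horizontal derivative of $z$ through those of the remainders, so this derivative inherits their regularity. Recovering a metric from eikonal equations is a device of Perelman \cite{Per}.

This allows us to define a Lie bracket $\Omega_r$ at each scale $r$. In Section \ref{s:regularity} we bound its relative change between consecutive scales linearly by two error terms. In Section \ref{s:convergence} we show that these errors are square-summable and that $\Omega_r$ is almost a martingale, so that it converges. The tangent cone is identified in Section \ref{s:proof}.

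\section{Table of notations}

\begin{tabular}{p{0.24\textwidth}p{0.68\textwidth}}
$\|\mu\|_B$, $\osc(\mu,B)$\dotfill & weak norm and oscillation of a measure, Eq.\ \eqref{e:osc}\\
$E$, $f_i$, $F=(F',F'')$\dotfill & compact set, distance functions and coordinates, Lemma \ref{l:charts}\\
$\varphi$, $z$, $h_i$, $l$\dotfill & horizontal and vertical coordinates, remainders, corank $n-k$\\
$g$, $T_u$\dotfill & the matrix $\la\nabla\varphi_\alpha,\nabla\varphi_\beta\ra$ and the vector $\la\nabla u,\nabla\varphi_\alpha\ra$\\
$\G_\Theta$\dotfill & nilpotent group with bracket $\Theta$, Section \ref{ss:carnot}\\
$\Lambda^u$, $\Omega^u_r$\dotfill & distributional bracket and its average, Eq.\ \eqref{e:Lambda}\\
$e$, $\varrho_0$, $\widehat e$, $\widehat\varrho_0$\dotfill & excess, error term and their envelopes, Eq.\ \eqref{e:excess}\\
$\sfb$, $\zeta$, $\cB$\dotfill & vertical Taylor error, its scale and its average, Eq.\ \eqref{e:zeta}\\
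\end{tabular}

\section{Preliminaries}

\subsection{Calculus}\label{ss:calculus}

From now on $(X,\sfd,\mm)$ is as in Theorem \ref{t:main}, $\mm$ has full support and $X$ is not a point. We use the following known facts.
\begin{enumerate}[(a)]
\item $X$ is proper and geodesic, and $\mm(B_R(x))\le C(R/r)^Ne^{CR}\,\mm(B_r(x))$ for $r\le R$. Its tangent cones satisfy $\MCP(0,N)$ \cite{Oht}.
\item A local $(1,1)$-Poincar\'e inequality holds, by \cite{vR} and \cite[Rmk.\ 2.6]{CM}. Thus for Lipschitz $u$ the minimal weak upper gradient $|\nabla u|$ equals the pointwise Lipschitz constant a.e.\ \cite{Che}. In particular $|\nabla\sfd(\cdot,y)|=1$ a.e.
\item The pairing $\la\nabla u,\nabla v\ra$ is bilinear and local, and obeys the Leibniz and chain rules \cite{Gig}. We write $\Delta u=\mu$ if $\int\la\nabla u,\nabla v\ra\di\mm=-\int v\di\mu$ for all compactly supported Lipschitz $v$. By approximation, $v$ may be any compactly supported continuous $W^{1,2}$ function.
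\item $\Delta\sfd(\cdot,y)$ is a Radon measure on $X\setminus\{y\}$ \cite[Sec.\ 4]{CM}.
\item Harmonic functions satisfy scale-invariant Caccioppoli, $L^1$--$L^\infty$, Harnack and H\"older estimates on small balls \cite[Ch.\ 8]{BB}.
\end{enumerate}
For smooth $\psi$ and continuous $W^{1,2}$ functions $u_A$ with measure Laplacian, (c) gives
\begin{equation}\label{e:chain}
\Delta(\psi\circ u)=\sum_{A,B}\partial_{AB}\psi(u)\la\nabla u_A,\nabla u_B\ra\,\mm+\sum_A\partial_A\psi(u)\,\Delta u_A .
\end{equation}

A \emph{scale} is a small number of the form $2^{-i}$, and $\sum_r$ denotes a sum over scales. An \emph{$r$-bump at $x$} is a $(1/r)$-Lipschitz function, bounded by $1$ in modulus, that vanishes outside $B_r(x)$. An example is $\chi_{x,r}=(1-\sfd(x,\cdot)/r)_+$. For a signed measure $\mu$ and a ball $B$ of radius $r$ put
\begin{equation}\label{e:osc}
\|\mu\|_B=\sup_v\frac1{\mm(B)}\Big|\int v\di\mu\Big|,\qquad \osc(\mu,B)=\inf_{c\in\R}\|\mu-c\,\mm\|_B,
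\end{equation}
where $v$ vanishes outside $B$ and has $\theta$-H\"older constant at most $r^{-\theta}$. The exponent $\theta$ is fixed by the first of the next three lemmas, which are proved in Appendix \ref{a:real}.

\begin{lemma}[Elliptic estimates]\label{l:elliptic}
There are $\theta\in(0,1)$, $\sfp>1$ and $C$ such that, for small $r$ and $u\in W^{1,2}(B_{4r})$ with measure Laplacian:
\begin{enumerate}[(i)]
\item there is a harmonic function $\tilde u$ on $B_{2r}$ with
\[
\frac1r\fint_{B_{2r}}|u-\tilde u|+\Big(\fint_{B_{2r}}|\nabla(u-\tilde u)|^\sfp\Big)^{1/\sfp}\le Cr\|\Delta u\|_{B_{4r}};
\]
\item $\displaystyle\Big(\fint_{B_r}|\nabla u|^\sfp\Big)^{1/\sfp}+r\|\Delta u\|_{B_{4r}}\le C\fint_{B_{4r}}|\nabla u|+Cr\osc(\Delta u,B_{4r})$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Oscillation of a measure]\label{l:carleson}
If $\mu$ is a Radon measure on an open set, then $\sum_r\osc(\mu,B_r(x))^2<\infty$ for $\mm$-a.e.\ $x$ in that set.
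\end{lemma}

\begin{lemma}[Vertical Taylor error]\label{l:taylor}
Let $\Phi\in C^1_c(\R^k\times\R^l;\R^M)$, $l\ge1$. There are Borel functions $\sfb(\cdot,\zeta)\ge0$ and matrix fields $L(\cdot,\zeta)$, for $\zeta\in2^{\mathbb Z}$, such that, whenever $\xi'=\xi+(0,c)$,
\[
|\Phi(\xi')-\Phi(\xi)-L(\xi,\zeta)c|\le\zeta\big(\sfb(\xi,\zeta)+\sfb(\xi',\zeta)\big)(1+|c|/\zeta)^{l+2}.
\]
As $\zeta\to0$, $\sfb\to0$ and $L\to\partial_c\Phi$ uniformly. Moreover $\int\sum_\zeta\sfb(\xi,\zeta)^2\di\xi<\infty$.
\end{lemma}

\subsection{Reference metrics and distance coordinates}\label{ss:reference}

Since $\sfd_R$ is a length metric, (H1) implies that on each compact set
\begin{equation}\label{e:gauge}
|\sfd^2(x,y)-\sfd^2(x',y)|\le C\,\sfd_R(x,x'),\qquad\text{hence}\qquad\sfd^2(x,x')\le C\,\sfd_R(x,x').
\end{equation}
So $\sfd(\cdot,y)$ is locally $\sfd_R$-Lipschitz away from $y$. Let $u$ be a chart from (H2). By the theorems of Rademacher and Whitney, a $\sfd_R$-Lipschitz function $f$ is a $C^1$ function of $u$ outside a set of arbitrarily small measure. This defines its differential $\mathrm df$ a.e., and $\nabla f=\sum_A(\mathrm df)_A\nabla u_A$ by locality. It follows that $k(x)$ and (H3) do not depend on the chart.

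\begin{lemma}\label{l:charts}
Up to a null set, $X$ is a countable union of compact sets $E$ with the following properties. On $E$, $n$ and $k$ are a.e.\ constant. There are $f_i=\sfd(\cdot,y_i)$, with $y_i\notin E$ and $1\le i\le M$, such that for $F'=(f_1,\dots,f_k)$, $F''=(f_{k+1},\dots,f_n)$ and $F=(F',F'')$:
\begin{enumerate}[(i)]
\item $F|_E$ is $\sfd_R$-bi-Lipschitz, and $\mm(A)$ is comparable to $\Leb^n(F(A))$ for Borel $A\subset E$;
\item $f_i=\Phi_i\circ F$ on $E$, with $\Phi_i\in C^1_c(\R^n)$;
\item a.e.\ on $E$ the Gram matrices of $\nabla F$ and of $\nabla F'$ both have rank $k$;
\item if $k<n$ and $x\in E$, no non-zero quadratic form vanishes on all the vectors $\nabla\Phi_i(F(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\mathcal Y$ dense. The differentials of the functions $\sfd(\cdot,y)$, $y\in\mathcal Y$, span $\R^n$ a.e. Where $k<n$ this follows from (H3). Where $k=n$, note that every $1$-Lipschitz function is a locally uniform limit of finite minima of functions $\sfd(\cdot,y)+c$. By weak convergence its gradient lies a.e.\ in the span of the $\nabla\sfd(\cdot,y)$, and we apply this to the coordinates of the chart.

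At a given point, finitely many $y$ suffice for spanning and for (H3). Decompose $X$ according to this finite set and to its ordering. Then apply Whitney's theorem, the inverse function theorem and inner regularity.
\end{proof}

Fix such a set $E$ and put $l=n-k$. By Egorov's theorem, almost all of $E$ is covered by compact sets $E'\subset E$ such that $F(E)$ has Lebesgue density one at the points of $F(E')$, uniformly.

\begin{definition}[Good points]
A point $x\in E$ is \emph{good} if it is an $\mm$-density point of some $E'$, it is a Lebesgue point of the Gram matrix of $\nabla F$ with a value as in (iii), and for all $i$
\[
|\Delta f_i|(B_r(x))=O\big(\mm(B_r(x))\big),\qquad\sum_r\osc(\Delta f_i,B_r(x))^2<\infty .
\]
\end{definition}

Almost every point of $E$ is good. Let $x$ be good, and write $B_r=B_r(x)$. Let $\Gamma'$ be the Gram matrix of $\nabla F'$ at $x$, and let $\alpha(x)$ be the matrix with $\nabla F''=\alpha(x)\nabla F'$ at $x$. Define
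\[
\varphi=(\Gamma')^{-1/2}\big(F'-F'(x)\big),\qquad z=F''-F''(x)-\alpha(x)\big(F'-F'(x)\big).
\]
Expressing $\nabla\Phi_i(F(x))$ in these coordinates as $(p_i,q_i)\in\R^k\times\R^l$, define $h_i$ by
\begin{equation}\label{e:remainder}
f_i=f_i(x)+p_i\cdot\varphi+q_i\cdot z+h_i .
\end{equation}
The functions $\varphi,z,h_i$ are linear combinations of the $f_j-f_j(x)$. Let $g$ be the Gram matrix of $\nabla\varphi$. Then
\begin{equation}\label{e:lebesgue}
\fint_{B_r}\big(|g-I|+|\nabla z|+|\nabla h_i|\big)\to0\qquad\text{as }r\to0 .
\end{equation}

\section{Blow-ups}\label{s:blowup}

Fix a good point $x$ and $r_j\to0$. Let $X_j=(X,\sfd_j,\mm_j,x)$, with $\sfd_j=\sfd/r_j$ and $\mm_j=\mm/\mm(B_{r_j})$, and let $\varphi_j=\varphi/r_j$. Balls, gradients and Laplacians of rescaled functions refer to $X_j$. We pass to subsequences without further comment. Thus $X_j$ converges to a tangent cone $(Y,\sfd_Y,\mm_Y,o)$, and $\varphi_j$ converges locally uniformly to a Lipschitz map $\varphi_Y:Y\to\R^k$. For every $R$,
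\begin{equation}\label{e:phi}
\int_{B_R}|g-I|\di\mm_j\to0,\qquad|\Delta\varphi_j|(B_R)\to0 .
\end{equation}

\subsection{Almost harmonic sequences and Carnot sequences}\label{ss:carnot}

Borel sets $E_j$ are \emph{exhausting} if $\mm_j(B_R\setminus E_j)\to0$ for all $R$. Locally Lipschitz functions $u_j$ are \emph{almost harmonic of order $\gamma$} if $\fint_{B_1}u_j$ is bounded and, for all $R\ge1$,
\[
\limsup_j\fint_{B_R}|\nabla u_j|\le CR^{\gamma},\qquad\|\Delta u_j\|_{B_R}\to0 .
\]
By Lemma \ref{l:elliptic} such functions are close in $L^1$, on each ball, to equi-H\"older harmonic functions. Hence they have a \emph{limit}: a continuous function $u$ on $Y$, with $|u|\le C(1+\sfd_Y(o,\cdot))^{1+\gamma}$, for which there are exhausting sets $E_j$ such that
\begin{equation}\label{e:limit}
u_j(w_j)\to u(w)\qquad\text{whenever }E_j\ni w_j\to w\in Y .
\end{equation}
Their gradients are bounded in $L^\sfp$ on balls. If $u=0$, they tend to zero in $L^\sfp$ on balls, by Caccioppoli's inequality.

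For an alternating bilinear map $\Theta:\R^k\times\R^k\to\R^{l'}$, $l'\ge0$, let $\G_\Theta$ be $\R^k\times\R^{l'}$ with the product
\[
(a,c)(a',c')=\big(a+a',\,c+c'+\tfrac12\Theta(a,a')\big).
\]
For $v\in\R^k$ let $\tau_v$ be the right translation by $(v,0)$, and let $V_v$ be the left-invariant field with flow $\tau_{tv}$. We say that $\Theta$ is \emph{onto} if its values span $\R^{l'}$. Then $\G_\Theta$ is a Carnot group, with distance $\sfd_\Theta$ and sub-Laplacian $\Delta_\Theta=\sum_\alpha V_{e_\alpha}^2$.

\begin{definition}[Carnot sequences]
Maps $Z_j:X_j\to\R^{l'}$ form a \emph{Carnot sequence with bracket $\Theta$} if they are almost harmonic and
\[
\nabla Z_j-\tfrac12\Theta(\varphi_j,\nabla\varphi_j)\to0\qquad\text{in $L^1$ on every ball},
\]
where $\Theta(\varphi,\nabla\varphi)=\sum_\alpha\Theta(\varphi,e_\alpha)\nabla\varphi_\alpha$. We write $G_j=(\varphi_j,Z_j)$, and $G=(\varphi_Y,Z)$ for the limit.
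\end{definition}

The case $l'=0$, with $G=\varphi_Y$, is always available. By antisymmetry and \eqref{e:phi},
\begin{equation}\label{e:div}
\text{the divergence of $\Theta(\varphi_j,\nabla\varphi_j)$ tends to zero in total variation on balls.}
\end{equation}
By the chain rule, for $\xi\in C_c^\infty(\G_\Theta)$,
\begin{equation}\label{e:pullback}
\nabla(\xi\circ G_j)-\sum_\alpha(V_{e_\alpha}\xi)(G_j)\nabla\varphi_{j,\alpha}\to0\qquad\text{in $L^1$ on every ball.}
\end{equation}

\subsection{Lifting of horizontal lines}

For $l'=0$ the next lemma is a form of the submetry theorem of \cite{CKS}.

\begin{lemma}\label{l:transport}
For a Carnot sequence, $w\in Y$, $v\in\R^k$ and $r>0$,
\begin{equation}\label{e:transport}
(\tau_v)_\sharp G_\sharp\big(\mm_Y|_{B_r(w)}\big)\le G_\sharp\big(\mm_Y|_{B_{r+|v|}(w)}\big).
\end{equation}
If $\Theta$ is onto, then $G(\overline B_t(w))$ contains the $\sfd_\Theta$-ball $B_t(G(w))$ for all $t>0$.
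\end{lemma}

\begin{proof}
Let $|v|=1$, $w_j\to w$ and $0\le\xi\in C_c^\infty(\G_\Theta)$. Let $\psi\ge0$ be smooth, non-increasing and eventually zero. Put $\xi_t=\xi\circ\tau_{-tv}$, $\psi_t=\psi(\sfd_j(w_j,\cdot)-t)$ and $I_j(t)=\int\xi_t(G_j)\psi_t\di\mm_j$. By \eqref{e:pullback}, \eqref{e:phi} and an integration by parts,
\begin{align*}
I_j'(t)&=\int\Big(\xi_t(G_j)\,\partial_t\psi_t-\la\nabla(v\cdot\varphi_j),\nabla(\xi_t\circ G_j)\ra\psi_t\Big)\di\mm_j+o(1)\\
&=\int\xi_t(G_j)\big(\partial_t\psi_t+\la\nabla(v\cdot\varphi_j),\nabla\psi_t\ra\big)\di\mm_j+o(1).
\end{align*}
Since $|\nabla\psi_t|\le\partial_t\psi_t$ and $|\nabla(v\cdot\varphi_j)|\to1$ in $L^1$, we get $I_j'\ge-o(1)$, locally uniformly in $t$. Letting $j\to\infty$ and then $\psi\uparrow\mathbf 1_{(-\infty,r)}$ proves \eqref{e:transport}.

As $r\to0$ we obtain $\tau_vG(w)\in G(\overline B_{|v|}(w))$. By iteration, the compact set $G(\overline B_t(w))$ contains the endpoints of all broken horizontal lines of length less than $t$ from $G(w)$. These are dense in $B_t(G(w))$.
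\end{proof}

In particular $\varphi_Y$ is open. Since this holds for every blow-up, a compactness argument gives, for all small $r$ and all affine maps $A$ on $\R^k$,
\begin{equation}\label{e:norms}
\sup_{|a|\le r}|A(a)|\le C\fint_{B_r}|A\circ\varphi| .
\end{equation}

The information coming from $\sfd_R$ concerns points with exactly the same value of $\varphi$. We need to know that there are enough such points.

\begin{lemma}[Exact fibres]\label{l:fibres}
Let $E_j$ be exhausting. If $w^1,\dots,w^m\in Y$ have the same image under $\varphi_Y$, there are $E_j\ni w^i_j\to w^i$ with $\varphi(w^1_j)=\dots=\varphi(w^m_j)$. Moreover $\liminf_j\Leb^k(\varphi_j(E_j\cap B_1))>0$.
\end{lemma}

\begin{proof}
Both claims follow, the first by a diagonal argument, once we show that for $w_j\to w$ and $s>0$
\begin{equation}\label{e:cover}
\Leb^k\big(B_{s/4}(\varphi_Y(w))\setminus\varphi_j(E_j\cap B_s(w_j))\big)\to0 .
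\end{equation}
Let $\chi_j=(1-\sfd_j(w_j,\cdot)/s)_+$ and $\nu_j=(\varphi_j)_\sharp(\chi_j\mm_j)$, and let $\nu$ be the weak limit of $\nu_j$. Take \eqref{e:transport} with $l'=0$ and $r$ small, and average over $|v|\le s/2$. This gives $\nu\ge c\Leb^k$ on $B_{s/4}(\varphi_Y(w))$, with $c>0$. The set in \eqref{e:cover} has $\nu_j$-measure tending to zero. So it suffices to prove that $\nu_j\to\nu$ in total variation. We follow the proof of Allard's strong constancy lemma \cite{All}, as in \cite{DR}.

Integrate $\chi_j\la\nabla\varphi_{j,\alpha},\nabla(\xi\circ\varphi_j)\ra$ by parts, for $\xi\in C_c^\infty(\R^k)$. By \eqref{e:phi} we find $\nabla\nu_j=\sigma_j+\operatorname{div}\pi_j$, where the measures $\sigma_j$ are bounded and $\pi_j\to0$ in total variation. All are supported in a fixed ball. Mollify them at arbitrary scales $\ve_j\to0$, keeping the notation. With $\mathcal N$ the Newtonian kernel,
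\[
\nu_j=A_j+A_j',\qquad A_j=\nabla\mathcal N*\sigma_j,\qquad A'_j=\nabla\mathcal N*\operatorname{div}\pi_j .
\]
The $A_j$ are precompact in $L^1_{\rm loc}$. The $A'_j$ tend to zero as distributions, and also in measure, by the weak $(1,1)$ Calder\'on--Zygmund estimate. Since $\nu_j\ge0$ we have $(A'_j)_-\le|A_j|$, so $(A'_j)_-\to0$ in $L^1_{\rm loc}$. Testing against cut-off functions gives $A'_j\to0$ in $L^1_{\rm loc}$. Thus the mollified measures converge to $\nu$ in $L^1$. As the $\ve_j$ are arbitrary, the claim follows from lower semicontinuity of the total variation.
\end{proof}

\subsection{A Liouville theorem}

\begin{lemma}\label{l:liouville}
Let $Z_j$ be a Carnot sequence whose bracket is onto. Let $u_j$ be almost harmonic of order $\gamma<2$, with a limit $u$ that is constant on the fibres of $G$. Then there are $b\in\R^{l'}$ and a polynomial $P$ on $\R^k$, of degree at most $1+\gamma$, such that
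\[
\nabla(u_j-P\circ\varphi_j-b\cdot Z_j)\to0\qquad\text{in $L^1$ on every ball.}
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:transport}, $u=\bar u\circ G$ with $\bar u$ continuous on $\G_\Theta$ and of growth at most $1+\gamma<3$. We claim that $\Delta_\Theta\bar u=0$. Then $\bar u$ is a polynomial of weighted degree at most $1+\gamma$ \cite[Sec.\ 5.8]{BLU}, so $\bar u(a,c)=P(a)+b\cdot c$ with $P$ harmonic. By \eqref{e:chain}, $u_j-P\circ\varphi_j-b\cdot Z_j$ is almost harmonic with limit zero, and the lemma follows.

To prove the claim, fix a large ball and replace $Z_j$ there by the harmonic map $\tilde Z_j$ of Lemma \ref{l:elliptic}. Put $\tilde G_j=(\varphi_j,\tilde Z_j)$ and $U_j=\nabla\tilde Z_j-\frac12\Theta(\varphi_j,\nabla\varphi_j)$. Then $U_j\to0$ in $L^1$. For a cut-off $\chi$, \eqref{e:div} gives
\[
\int\chi|U_j|^2=\int\la U_j,\nabla(\chi\tilde Z_j)\ra-\int\la U_j,\tilde Z_j\nabla\chi+\tfrac12\chi\,\Theta(\varphi_j,\nabla\varphi_j)\ra\to0 .
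\]
Hence, by \eqref{e:chain}, $\Delta(\psi\circ\tilde G_j)-(\Delta_\Theta\psi)(\tilde G_j)\mm_j\to0$ locally in total variation, for smooth $\psi$.

The connected open sets $D\subset\G_\Theta$ on which the Dirichlet problem for $\Delta_\Theta$ is solvable form a basis of the topology \cite[Ch.\ 7]{BLU}. Let $\psi$ be the solution on such a $D$ with boundary values $\bar u$. Suppose that $\bar u-\psi$ has a positive maximum $S$, attained at $G(w)\in D$. Near $w$ the Laplacian of $u_j-\psi\circ\tilde G_j$ tends to zero in the norm \eqref{e:osc}. So, near $w$, the function $S-(\bar u-\psi)\circ G\ge0$ is a uniform limit of harmonic functions on the $X_j$. It vanishes at $w$, and therefore near $w$ by Harnack's inequality. Since $G$ is open, $\{\bar u-\psi=S\}$ is open as well as compact in $D$, which is impossible. The same applies to $\psi-\bar u$, so $\bar u=\psi$ on $D$.
\end{proof}

\section{Regularity of distance coordinates}\label{s:regularity}

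In this section and the next, $l\ge1$. We fix a good point $x$, on which the constants may depend. Scales are at most a small $r_0=r_0(x)$. Let $T_u=(\la\nabla u,\nabla\varphi_\alpha\ra)_\alpha$.

If $u$ is a smooth function of $f_1,\dots,f_M$, then $\nabla u=(g^{-1}T_u)\cdot\nabla\varphi$ a.e.\ on $E$, by Lemma \ref{l:charts}(iii). For each $\ve>0$ the set $E\cap\{|g-I|\le\ve\}$ has density one at $x$. So H\"older's inequality gives
\begin{equation}\label{e:rank}
\fint_{B_r}|\nabla u-T_u\cdot\nabla\varphi|\le\delta(r)\Big(\fint_{B_r}|\nabla u|^\sfp\Big)^{1/\sfp},
\end{equation}
where $\delta(r)\to0$ does not depend on $u$.

By \eqref{e:remainder}, the eikonal equations $|\nabla f_i|^2=1$ read
\begin{equation}\label{e:eikonal}
g(p_i,p_i)+2q_i\cdot T_zp_i=1-2T_{h_i}\cdot p_i-|q_i\cdot\nabla z+\nabla h_i|^2,\qquad 1\le i\le M .
\end{equation}
They hold a.e.\ on $X$, not only on $E$. By Lemma \ref{l:charts}(iv), \emph{the left-hand side is an injective linear function of the pair $(g,T_z)$}. Its left inverse stays bounded under small changes of the $p_i$. From here on, (H3) is used only in this way.

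\subsection{A H\"older estimate}

\begin{proposition}\label{p:holder}
For every $\gamma\in(0,1)$,
\[
\fint_{B_r}\big(|\nabla z|+|\nabla h_i|+|g-I|\big)\le C_\gamma r^\gamma .
\]
\end{proposition}

\begin{proof}
Let $u$ range over the $h_i$ and the components of $z$, and put
\[
\omega(r)=r+\sum_u\min_{v\in\R^k}\fint_{B_r}|\nabla(u-v\cdot\varphi)| .
\]
By \eqref{e:lebesgue}, $\omega(r)\to0$, and the minimizers satisfy $v_{u,r}\to0$ and $|v_{u,r}-v_{u,2r}|\le C\omega(2r)$. It suffices to show that $\omega(r)\le Cr^\gamma$. The bounds on $\nabla z$ and $\nabla h_i$ then follow by summing over scales, and the bound on $g$ follows from \eqref{e:eikonal}.

Suppose that $r^{-\gamma}\omega(r)$ is unbounded. Choose scales $r_j\to0$ at which it tends to infinity and exceeds its values at all larger scales. Put $\omega_j=\omega(r_j)$ and $u'=u-v_{u,r_j}\cdot\varphi$. Since $r_j=o(\omega_j)$, the functions $u'/(r_j\omega_j)$ are almost harmonic of order $\gamma$, up to additive constants.

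\textbf{Step 1: the remainders.} If $w,w'\in E\cap B_{Rr_j}$ and $\varphi(w)=\varphi(w')$, then
\[
|h_i'(w)-h_i'(w')|\le o(1)\,|z'(w)-z'(w')|,
\]
because $\Phi_i\in C^1$. By Lemma \ref{l:fibres} and \eqref{e:limit}, the limit of $h_i'/(r_j\omega_j)$ is constant on the fibres of $\varphi_Y$. Lemma \ref{l:liouville} with $l'=0$ gives an affine $P$. So the terms of $\omega_j$ that come from the $h_i$ are $o(\omega_j)$.

\textbf{Step 2: the vertical coordinates.} For a linear combination $u$ of the $f_i-f_i(x)$ with bounded coefficients, testing $\Delta u$ against $u$ times a cut-off gives
\begin{equation}\label{e:quadratic}
\fint_{B_r}|\nabla u|^2\le C\sup_{B_{2r}}|u|\,\Big(1+\frac1r\fint_{B_{2r}}|\nabla u|\Big).
\end{equation}
The maps $z'/r_j$ are equi-Lipschitz, vanish at $x$, and have gradients tending to zero in $L^1$. Hence $\sup_{B_{2r_j}}|z'|=o(r_j)$, and $\fint_{B_{r_j}}|\nabla z'|^2=o(\omega_j)$.

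Now \eqref{e:remainder} and \eqref{e:eikonal} hold with $z',h_i'$ in place of $z,h_i$, and with vectors $p_i'\to p_i$. Solving \eqref{e:eikonal}, we see that $T_{z'}$ is within $o(\omega_j)$ of a constant, in mean on $B_{r_j}$. By \eqref{e:rank}, the terms of $\omega_j$ that come from $z$ are also $o(\omega_j)$. This is absurd.
\end{proof}

The proposition and the Poincar\'e inequality give $\fint_{B_r}|u|\le Cr^{1+\gamma}$ for $u=z,h_i$. Since $u$ is Lipschitz, volume comparison gives $\sup_{B_r}|u|\le Cr^{1+\gamma/(N+1)}$. We now fix $\gamma<1$ and $\kappa>0$ with $\gamma+\gamma/(N+1)=1+2\kappa$. Then $2\gamma\ge1+2\kappa$ and, by \eqref{e:quadratic},
\begin{equation}\label{e:small}
\fint_{B_r}\big(|\nabla z|^2+|\nabla h_i|^2\big)\le Cr^{1+2\kappa}.
\end{equation}

\subsection{The bracket at a given scale}

For a function $\psi\ge0$ of the scale, let
\[
\widehat\psi(r)=\max_{r\le\rho\le r_0}(r/\rho)^{1+\kappa}\psi(\rho),\qquad\text{so that}\quad\widehat\psi(\rho)\le(\rho/r)^{1+\kappa}\widehat\psi(r)\quad\text{for }\rho\ge r .
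\]
With $A$ ranging over the affine maps $\R^k\to\R^k$, define
\begin{equation}\label{e:excess}
\begin{gathered}
e_u(r)=\min_A\fint_{B_r}|T_u-A\circ\varphi|,\qquad\varrho_0(r)=r^{1+\kappa}+r\sum_i\osc(\Delta f_i,B_r),\\
e(r)=\varrho_0(r)+\sum_ie_{h_i}(r).
\end{gathered}
\end{equation}
Solving \eqref{e:eikonal} and using \eqref{e:small}, we get
\begin{equation}\label{e:ez}
e_z(r)\le Ce(r).
\end{equation}
Define alternating forms on $\R^k$ by
\begin{equation}\label{e:Lambda}
\Lambda^u(\chi)_{\alpha\beta}=\int\big(T_u^\alpha\la\nabla\varphi_\beta,\nabla\chi\ra-T_u^\beta\la\nabla\varphi_\alpha,\nabla\chi\ra\big)\di\mm,\qquad\Omega^u_r=\frac{\Lambda^u(\chi_{x,r})}{\int\chi_{x,r}\di\mm}.
\end{equation}
On a manifold, $\Lambda^u_{\alpha\beta}$ is the distribution $[\nabla\varphi_\alpha,\nabla\varphi_\beta]u$, up to terms that vanish at $x$ when $\nabla u(x)=0$.

\begin{lemma}\label{l:bracket}
Let $u$ be a linear combination of the $h_i$ and of the components of $z$, with bounded coefficients. Let $r$ be a scale.
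\begin{enumerate}[(i)]
\item For every $r$-bump $\chi$ at $x$,
\[
\Big|\Lambda^u(\chi)-\Omega_r^u\int\chi\di\mm\Big|\le C\,\frac{\widehat e(r)}r\,\mm(B_r).
\]
\item There is a polynomial $P$ of degree at most two, with $|\nabla P|\le Cr^\gamma$ on $\{|a|\le r\}$, such that $u'=u-P\circ\varphi$ satisfies, for all scales $\rho\ge r$,
\begin{align}
\fint_{B_\rho}\big|T_{u'}-\tfrac12\Omega^u_r(\varphi,\cdot)\big|&\le C\,\widehat e(r)(\rho/r)^{1+\gamma},\label{e:b1}\\
\rho\osc(\Delta u',B_\rho)&\le C\,\widehat\varrho_0(r)(\rho/r)^{1+\gamma},\label{e:b2}\\
\Big(\fint_{B_\rho}|\nabla u'|^\sfp\Big)^{1/\sfp}&\le C\big(r|\Omega^u_r|+\widehat e(r)\big)(\rho/r)^{1+\gamma}.\label{e:b3}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_\rho$ attain $e_u(\rho)$, which is at most $Ce(\rho)$ by \eqref{e:ez}. By \eqref{e:norms} and Proposition \ref{p:holder}, on $\{|a|\le\rho\}$ we have $|A_\rho|\le C\rho^\gamma$ and $|A_\rho-A_{2\rho}|\le Ce(2\rho)$. Write $A_r(a)=\nabla P(a)+\frac12\Xi(a,\cdot)$ with $\Xi$ alternating.

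\textbf{Proof of (i).} Replace $T_u$ by $A_r\circ\varphi$ in \eqref{e:Lambda} and integrate by parts. This gives
\[
\Lambda^u(\chi)=\Xi\int\chi\di\mm+O\big(r^{-1}e_u(r)+r^{2\gamma-1}\big)\mm(B_r),
\]
where the last error comes from $g-I$ and $\Delta\varphi$. The choice $\chi=\chi_{x,r}$ shows that $r|\Xi-\Omega^u_r|\le Ce(r)$, and (i) follows.

\textbf{Proof of (ii).} Summing over the scales between $r$ and $\rho$, we get $\fint_{B_\rho}|T_u-A_r\circ\varphi|\le C\widehat e(r)(\rho/r)^{1+\kappa}$. By Proposition \ref{p:holder} and \eqref{e:chain},
\begin{equation}\label{e:poly}
\fint_{B_\rho}|T_{P\circ\varphi}-(\nabla P)\circ\varphi|+\rho\osc(\Delta(P\circ\varphi),B_\rho)\le Cr^{\gamma-1}\rho^{1+\gamma}=Cr^{2\gamma}(\rho/r)^{1+\gamma}.
\end{equation}
This proves \eqref{e:b1} and \eqref{e:b2}. Let $J(\rho)$ be the left-hand side of \eqref{e:b3}. By Lemma \ref{l:elliptic}(ii) and \eqref{e:rank}, for $4\rho\le r_0$,
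\[
J(\rho)\le C\big(r|\Omega^u_r|+\widehat e(r)\big)(\rho/r)^{1+\gamma}+C\delta(4\rho)J(4\rho).
\]
For the two largest scales, $J(\rho)\le Cr^{\gamma-1}\le Cr^{2\gamma}(\rho/r)^{1+\gamma}$. If $r_0$ is small, the last term is absorbed in $\max_\rho(r/\rho)^{1+\gamma}J(\rho)$. This proves \eqref{e:b3}.
\end{proof}

\begin{remark}\label{r:sequences}
Let $r_j\to0$, let $u$ depend on $j$, and let $u'$ be given by the lemma at scale $r_j$. Let $s_j>0$ satisfy
\[
r_j|\Omega^u_{r_j}|+\widehat e(r_j)\le Cs_j,\qquad\widehat\varrho_0(r_j)=o(s_j).
\]
Let $u_j$ be $u'/(r_js_j)$ minus its mean on $B_{r_j}$. By \eqref{e:b2} and Lemma \ref{l:elliptic}(ii), $\|\Delta u_j-c_j\mm_j\|_{B_R}\to0$ for all $R$, with bounded constants $c_j$. So $u_j-c_j|\varphi_j|^2/2k$ is almost harmonic of order $1+\gamma$.

Suppose also that $\widehat e(r_j)=o(s_j)$ and $r_j\Omega^u_{r_j}/s_j\to\Theta$. Then $\nabla u_j-\frac12\Theta(\varphi_j,\nabla\varphi_j)\to0$ by \eqref{e:b1} and \eqref{e:rank}, and $c_j\to0$ by \eqref{e:div}. In this case $u_j$ is a Carnot sequence with bracket $\Theta$.
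\end{remark}

\subsection{The linear estimate}

Write $\Omega_r=\Omega^z_r$, an $\R^l$-valued form, and $W(r)=1+|\Omega_r|$. Let $\sfb$ be given by Lemma \ref{l:taylor} for $\Phi=(\Phi_i)_i$. Let $\zeta(r)$ be the least power of $2$ not smaller than $r^2W(r)+r\widehat e(r)$. It tends to zero, by Proposition \ref{p:holder}. For a compact set $\cK\subset E$ of density one at $x$, put
\begin{equation}\label{e:zeta}
\cB(r)=\frac1{\mm(B_r)}\int_{\cK\cap B_r}\sfb(F,\zeta(r))\di\mm,\qquad\varrho(r)=\varrho_0(r)+\frac{\zeta(r)}r\,\cB(r).
\end{equation}

\begin{proposition}\label{p:linear}
We have $\widehat e(r)\le C\widehat\varrho(r)$ for all scales $r$.
\end{proposition}

\begin{proof}
Otherwise $e/\widehat\varrho$ is unbounded. Choose scales $r_j\to0$ at which it tends to infinity and exceeds its values at all larger scales. Then $\widehat e(r_j)=e(r_j)$ and $\widehat\varrho(r_j)=o(e(r_j))$. We show that $e_h(r_j)=o(e(r_j))$ for each $h=h_i$, which contradicts the definition of $e$.

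\textbf{Step 1: large and small vertical directions.} Let $b_j$ minimize $|\Omega_{r_j}^{h-b\cdot z}|$ over $|b|\le1$, and put
\[
s_j=e(r_j)+r_j\big|\Omega_{r_j}^{h-b_j\cdot z}\big| .
\]
By the singular value decomposition there is an orthonormal basis of $\R^l$, depending on $j$, in which the components $z_\mu$ of $z$ have pairwise orthogonal forms $\Omega^{z_\mu}_{r_j}$. Let $\sigma_{\mu,j}$ be their norms. We may assume that $r_j\sigma_{\mu,j}/s_j$ tends to infinity for $\mu\le l'$ and is bounded for $\mu>l'$.

By Remark \ref{r:sequences}, the functions $Z_{\mu,j}=z_\mu'/(r_j^2\sigma_{\mu,j})$, $\mu\le l'$, form a Carnot sequence, up to additive constants. Its bracket has orthonormal components, so it is onto. Let $b_j'$ be the projection of $b_j$ on the first $l'$ coordinates. By the same remark, the functions
\[
H_j=\frac{h-b_j'\cdot z}{r_js_j}\qquad\text{and}\qquad\frac{z_\mu}{r_js_j},\quad\mu>l',
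\]
are almost harmonic of order $1+\gamma$ after subtracting polynomials in $\varphi$ of degree at most two. We make these subtractions, and call $H$ the limit of $H_j$.

\textbf{Step 2: $H$ is constant on the fibres of $G$, and $b_j'\to0$.} Let $w,w^0\in Y$ with $G(w)=G(w^0)$. By Lemma \ref{l:transport}, for $1\le\mu\le l'$ there is $w^\mu$ with $G(w^\mu)=G(w)+(0,e_\mu)$. Fix a power of two $R$ such that all these points lie in $B_R(o)$, and put $\zeta_j=\zeta(Rr_j)$.

By \eqref{e:b3} at scale $Rr_j$, the map $z$ is within $C\zeta_j$ of a function of $\varphi$, in mean on $B_{Rr_j}$. Also
\[
\zeta_j\cB(Rr_j)\le Rr_j\,\varrho(Rr_j)=o(r_js_j).
\]
Let $t_j\to\infty$ slowly. By Chebyshev's inequality, outside a subset of $B_{Rr_j}$ of vanishing relative measure the following hold: the point lies in $\cK$, the map $z$ is within $t_j\zeta_j$ of that function of $\varphi$, and $t_j^{l+2}\zeta_j\,\sfb(F,\zeta_j)=o(r_js_j)$ uniformly.

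By Lemma \ref{l:fibres} we find such points $w_j\to w$ and $w_j^\mu\to w^\mu$, $0\le\mu\le l'$, all with the same value of $\varphi$, along which \eqref{e:limit} holds for all the sequences of Step 1. Lemma \ref{l:taylor} gives
\[
h(w_j^\mu)-h(w_j)=\lambda_j\cdot\big(z(w_j^\mu)-z(w_j)\big)+o(r_js_j).
\]
Here $\lambda_j=L_i(F(w_j),\zeta_j)-q_i$ tends to zero and does not depend on $\mu$. In particular the components of $z$ beyond $l'$ contribute only $o(r_js_j)$. Hence
\[
H_j(w_j^\mu)-H_j(w_j)=\eta_j\cdot\big(Z_j(w_j^\mu)-Z_j(w_j)\big)+o(1),\qquad\eta_{\nu,j}=(\lambda_{\nu,j}-b_{\nu,j})\,\frac{r_j\sigma_{\nu,j}}{s_j}.
\]
The equations with $\mu\ge1$ show that $\eta_j$ is bounded. Therefore $b_j'\to0$, and the equation with $\mu=0$ gives $H(w^0)=H(w)$.

\textbf{Step 3: conclusion.} Apply Lemma \ref{l:liouville} to $H_j$. Since $s_j/(r_j\sigma_{\mu,j})\to0$ for $\mu\le l'$, we obtain vectors $b_j''\to0$ and polynomials $P_j$, of the size stated in Lemma \ref{l:bracket}(ii), with
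\[
\fint_{B_{r_j}}|\nabla(h-b_j''\cdot z-P_j\circ\varphi)|=o(s_j).
\]
Note that $r_j^{2\gamma}=o(s_j)$. By \eqref{e:poly}, $T_{h-b_j''\cdot z}$ is within $o(s_j)$ of $(\nabla P_j)\circ\varphi$, in mean on $B_{r_j}$. As in the proof of Lemma \ref{l:bracket}(i), it follows that
\[
e_{h-b_j''\cdot z}(r_j)+r_j\big|\Omega_{r_j}^{h-b_j''\cdot z}\big|=o(s_j).
\]
By the minimality of $b_j$ we have $s_j=e(r_j)+o(s_j)$. Finally \eqref{e:ez} gives
\[
e_h(r_j)\le e_{h-b_j''\cdot z}(r_j)+C|b_j''|\,e(r_j)=o(e(r_j)).\qedhere
\]
\end{proof}

\begin{corollary}\label{c:slow}
Put $\ve(r)=\widehat e(r)/(rW(r))$. As $r\to0$, we have $\ve(r)\to0$, $W(r/2)/W(r)\to1$, and $\zeta(r)$ is comparable to $r^2W(r)$. If $\sum_r\cB(r)^2<\infty$ for some $\cK$, then $\sum_r\ve(r)^2<\infty$.
\end{corollary}

\begin{proof}
Since $\cB(r)\to0$ and $\varrho_0(r)=o(r)$, we have $\varrho(r)=o(rW(r)+\widehat e(r))$. Put $W^*(r)=\max_{\rho\ge r}(r/\rho)^\kappa W(\rho)\ge1$. Proposition \ref{p:linear} gives $\widehat e(r)=o(rW^*(r))$. By Lemma \ref{l:bracket}(i),
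\begin{equation}\label{e:increment}
|\Omega_{r/2}-\Omega_r|\le C\,\widehat e(r)/r .
\end{equation}
So if $r$ is small and $W(r)=W^*(r)$, then $W(r/2)\ge2^{-\kappa}W^*(r)$, which means $W(r/2)=W^*(r/2)$. Such scales exist arbitrarily close to zero, because $r^{-\kappa}W(r)\to\infty$. Hence $W=W^*$ at all small scales, and the first three claims follow.

In particular $W(\rho)\le C(\rho/r)^{\kappa/2}W(r)$ for $\rho\ge r$. Proposition \ref{p:linear} now gives
\[
\ve(r)\le C\sum_{\rho\ge r}(r/\rho)^{\kappa/2}\Big(\rho^\kappa+\sum_i\osc(\Delta f_i,B_\rho)+\cB(\rho)\Big),
\]
and the last claim follows from Young's inequality.
\end{proof}

\section{Convergence of the bracket}\label{s:convergence}

So far $\Omega_r$ could be unbounded, or could drift slowly. To exclude this we let the base point vary.

\begin{proposition}\label{p:convergence}
For a.e.\ good point $x\in E$, the forms $\Omega_r$ converge to a finite limit as the scale $r$ tends to zero.
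\end{proposition}

\begin{proof}
The quantities of Section \ref{s:regularity} are Borel functions of $x$, which we now display. By Egorov's theorem it suffices to work on a compact set $\cK$ of good points on which $r_0$ is constant, the matrices $\Gamma'$ are uniformly invertible, and the estimates of Proposition \ref{p:holder}, of Lemma \ref{l:bracket} and of the first part of Corollary \ref{c:slow} are uniform.

Let $\Lambda_x$ and $\Omega(x,r)$ be defined as $\Lambda^z$ and $\Omega_r$ at $x$, but with $F'$ in place of $\varphi$. This is a change of basis in $\R^k$, bounded with its inverse.

\textbf{Step 1: nearby base points.} Let $x,x'\in\cK$ with $\sfd(x,x')\le r$. The gradients of the two maps $z$ differ by $(\alpha(x')-\alpha(x))\nabla F'$, and both have mean modulus at most $Cr^\gamma$ on $B_r(x)$. Hence $|\alpha(x)-\alpha(x')|\le Cr^\gamma$. The Gram matrix of $\nabla F'$ is within $Cr^\gamma$ of a constant, in mean on $B_r(x)$, and $|\Delta F'|(B_r(x))\le C\mm(B_r(x))$. So for every $r$-bump $\chi$ at $x$,
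\begin{equation}\label{e:coherence}
|\Lambda_x(\chi)-\Lambda_{x'}(\chi)|\le Cr^{2\gamma-1}\mm(B_r(x))\le Cr^\kappa\,\mm(B_r(x)).
\end{equation}

\textbf{Step 2: square-summability.} By \eqref{e:coherence} and Lemma \ref{l:bracket}(i), $W(x,r)$ and $W(x',r)$ are comparable when $\sfd(x,x')\le r$. So $\zeta(x,r)$ is comparable to $r^2W(x',r)$, which decreases geometrically with the scale. By Jensen's inequality, Fubini's theorem and Lemma \ref{l:charts}(i),
\[
\int_\cK\sum_r\cB(x,r)^2\di\mm(x)\le C\int_\cK\sum_\zeta\sfb(F(x'),\zeta)^2\di\mm(x')<\infty .
\]
Corollary \ref{c:slow} gives
\begin{equation}\label{e:l2}
\sum_r\ve(x,r)^2<\infty\qquad\text{for a.e.\ }x\in\cK .
\end{equation}

\textbf{Step 3: densities with exponential tails.} Call a probability density $\vartheta$ \emph{adapted to $(y,r)$} if $\log\vartheta$ is $(3/r)$-Lipschitz and
\[
\vartheta\le C\,e^{-\sfd(y,\cdot)/2r}\big/\mm(B_r(y)).
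\]
Let $x,x'\in\cK$ with $\sfd(x',y)\le\sfd(x,y)$, and put $t=1+\sfd(x,y)/r$. We claim that for small $r$
\begin{equation}\label{e:tails}
|\Lambda_x(\vartheta)-\Omega(x,r)|\le Ct^C\,\widehat e(x,r)/r,\qquad|\Lambda_x(\vartheta)-\Lambda_{x'}(\vartheta)|\le Ct^Cr^\kappa .
\end{equation}
If $tr\ge r_0/16$, this follows from the trivial bound $C/r$ on each term. Otherwise cut $\vartheta$ by a Lipschitz partition of unity into a piece supported in a ball of radius about $8tr$ around $x$, and pieces supported in the surrounding dyadic annuli.

The piece at radius $\rho$ is a multiple of a $\rho$-bump at $x$. The factor, multiplied by $\mm(B_\rho(x))$, is at most $Ct^C$ for the first piece and at most $Ce^{-c\rho/r}$ for the others. For $\rho\le r_0$ apply Lemma \ref{l:bracket}(i) and \eqref{e:coherence}, together with
\[
\widehat e(x,\rho)/\rho+|\Omega(x,\rho)-\Omega(x,r)|\le C(\rho/r)\,\widehat e(x,r)/r,
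\]
which follows from \eqref{e:increment}. The pieces with $\rho>r_0$ contribute an amount exponentially small in $1/r$. Summing proves \eqref{e:tails}.

\textbf{Step 4: a martingale.} We use a localization process of the kind studied in \cite{CE}. Let $r_j=32^{-j}$, for $j\ge j_0$ large. Let $\mathbf x$ be a random point with density $\vartheta_{j_0}$ proportional to $e^{-\sfd(x_0,\cdot)/r_{j_0}}$, for some $x_0\in X$. Given $\mathbf x$, let $\mathbf y_j$, $j>j_0$, be independent points with densities
\[
k_j(y,\mathbf x)=\frac{e^{-\sfd(y,\mathbf x)/r_j}}{\int e^{-\sfd(\cdot,\mathbf x)/r_j}\di\mm}.
\]
Let $\mathcal F_j$ be generated by the $\mathbf y_i$ with $i\le j$. Let $\vartheta_j$ be the conditional density of $\mathbf x$ given $\mathcal F_j$. Then $\E[\vartheta_{j+1}|\mathcal F_j]=\vartheta_j$, and $\vartheta_j$ is proportional to $\vartheta_{j-1}k_j(\mathbf y_j,\cdot)$.

The function $\log k_j(y,\cdot)$ is $(2/r_j)$-Lipschitz, and the denominator of $k_j(y,w)$ is comparable to $\mm(B_{r_j}(w))$. By induction $\log\vartheta_j$ is $(3/r_j)$-Lipschitz. By volume comparison $\vartheta_j(w)\le Ce^{-\sfd(\mathbf y_j,w)/2r_j}\vartheta_j(\mathbf y_j)$. So $\vartheta_j$ is adapted to $(\mathbf y_j,r_j)$.

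Let $x_j$ be a Borel choice of a point of $\cK$ nearest to $\mathbf y_j$. Put
\[
M_j=\Lambda_{x_j}(\vartheta_j),\qquad\delta_j=\big|\E[M_{j+1}-M_j|\mathcal F_j]\big|,\qquad v_j=\E\big[|M_{j+1}-M_j|^2\big|\mathcal F_j\big].
\]
For $x\in\cK$ let $t_j(x)=1+\sfd(x,\mathbf y_j)/r_j$, and let $\eta_j(x)$ be the sum of $\widehat e(x,r)/r$ over the scales $r\in[r_{j+1},r_j]$. For each fixed $x$, $\Lambda_x(\vartheta_j)$ is a martingale. Given $\mathcal F_j$, the variable $\sfd(\mathbf y_{j+1},\mathbf y_j)/r_j$ has uniformly bounded moments of each order. Therefore \eqref{e:tails} and \eqref{e:increment} give, for all $x\in\cK$ at once,
\begin{equation}\label{e:mart}
|M_j-\Omega(x,r_j)|\le Ct_j(x)^C\eta_j(x),\qquad\delta_j\le Ct_j(x)^Cr_j^\kappa,\qquad v_j\le Ct_j(x)^{2C}\eta_j(x)^2 .
\end{equation}

On the event $\{\mathbf x\in\cK\}$ we may take $x=\mathbf x$. Given $\mathbf x$, the variables $t_j(\mathbf x)$ have uniformly bounded moments. By \eqref{e:l2}, almost surely on this event,
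\[
\sum_jt_j(\mathbf x)^{2C}\Big(r_j^\kappa+\frac{\eta_j(\mathbf x)^2}{W(\mathbf x,r_j)^2}\Big)<\infty .
\]
By \eqref{e:mart}, $M_j-\Omega(\mathbf x,r_j)=o(W(\mathbf x,r_j))$. So $S_j=1+|M_j|^2$ is eventually comparable to $W(\mathbf x,r_j)^2$, and $\sum_j(\delta_j+v_j/S_j)<\infty$. On the other hand
\[
\E[S_{j+1}|\mathcal F_j]\le(1+\delta_j+v_j/S_j)\,S_j .
\]
Thus $S_j/\prod_{i<j}(1+\delta_i+v_i/S_i)$ is a non-negative supermartingale, as in \cite{RoS}, and it converges. Hence, almost surely on $\{\mathbf x\in\cK\}$, $S_j$ is bounded and $\sum_jv_j<\infty$.

A square-integrable martingale converges almost surely where its conditional variances are summable. Since also $\sum_j\delta_j<\infty$, the sequence $M_j$ converges, and so does $\Omega(\mathbf x,r_j)$. By \eqref{e:increment} the intermediate scales have the same limit. The law of $\mathbf x$ is equivalent to $\mm$, so the proof is complete.
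\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $x$ be a good point, with its set $E'$. If $l\ge1$, assume that $\Omega_r\to\Omega$, so that $\widehat e(r)=o(r)$. Let $r_j\to0$ be scales and let $Y$ be a corresponding tangent cone. By Remark \ref{r:sequences} with $s_j=r_j$, there are polynomial maps $P_j$ such that
\[
Z_j=(z-P_j\circ\varphi)/r_j^2
\]
is a Carnot sequence with bracket $\Omega$. If $l=0$, put $G_j=\varphi_j$ and $\G_\Omega=\R^k$. Let $E_j\subset E'$ be exhausting sets on which \eqref{e:limit} holds for $G_j$.

\textbf{Step 1: lower volume bound.} By Lemma \ref{l:fibres}, $\Leb^k(\varphi(E'\cap B_{r_j}))\ge cr_j^k$. By Fubini's theorem, the $r_j^2$-neighbourhood of $F(E'\cap B_{r_j})$ has measure at least $cr_j^{k+2l}=cr_j^Q$. Take a maximal family of disjoint Euclidean balls of radius $r_j^2$ centred on $F(E'\cap B_{r_j})$. Their total measure is at least $cr_j^Q$, and $F(E)$ fills half of each. By \eqref{e:gauge}, their preimages in $E$ lie in $B_{Cr_j}$. Doubling gives $\mm(B_{r_j})\ge cr_j^Q$.

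\textbf{Step 2: upper volume bound, and $\Omega$ is onto.} The map $G_j$ is the composition of $F$ with a diffeomorphism of $\R^n$ whose Jacobian is a fixed multiple of $r_j^{-Q}$. The sets $G_j(E_j\cap B_{r_j})$ lie in shrinking neighbourhoods of the compact set $G(\overline B_1(o))$. By Lemma \ref{l:charts}(i),
\[
\limsup_j\,r_j^{-Q}\,\mm(B_{r_j})\le C\Leb^n\big(G(\overline B_1(o))\big)<\infty .
\]
Every sequence of scales has a subsequence to which Steps 1 and 2 apply, so (ii) is proved. If $q\cdot\Omega=0$ for some $q\ne0$, then $q\cdot Z$ is constant by the Poincar\'e inequality. The right-hand side above is then zero, contradicting Step 1. So $\G_\Omega$ is a Carnot group of dimension $n$ and rank $k$.

\textbf{Step 3: $G$ is injective.} Let $G(w)=G(w')$. By Lemma \ref{l:fibres} there are $w_j\to w$ and $w_j'\to w'$ in $E_j$ with $\varphi(w_j)=\varphi(w_j')$. Then
\[
|z(w_j)-z(w_j')|=r_j^2|Z_j(w_j)-Z_j(w_j')|=o(r_j^2).
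\]
Hence $\sfd_R(w_j,w_j')=o(r_j^2)$, and \eqref{e:gauge} gives $\sfd(w_j,w_j')=o(r_j)$. So $w=w'$. Together with Lemma \ref{l:transport}, this shows that $G$ is a bijection and that
\[
\sfd_Y(w,w')\le\sfd_\Omega(G(w),G(w'))\qquad\text{for all }w,w'\in Y .
\]

\textbf{Step 4: $G$ is an isometry.} Let $\xi\in C_c^\infty(\G_\Omega)$ have horizontal gradient at most $1$. By \eqref{e:pullback}, $(|\nabla(\xi\circ G_j)|-1)_+\to0$ in $L^1$ on balls. Let $w_j\to w$, $w_j'\to w'$ and $\ve>0$. The measure contraction property gives a probability measure $\Pi_j$ on the geodesics of $X_j$ from $w_j$, with endpoint uniformly distributed in $B_\ve(w_j')$, whose marginals at times $t\ge\ve$ are at most $C_\ve\mm_j$. The pointwise Lipschitz constant is an upper gradient, so
\[
\limsup_j\int\big|\xi(G_j(\sigma_1))-\xi(G_j(\sigma_\ve))\big|\di\Pi_j(\sigma)\le\sfd_Y(w,w')+\ve .
\]
Use \eqref{e:limit} and let $\ve\to0$. This gives $|\xi(G(w))-\xi(G(w'))|\le\sfd_Y(w,w')$. Taking for $\xi$ the group mollifications of truncated distance functions, we get $\sfd_\Omega(G(w),G(w'))\le\sfd_Y(w,w')$.

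\textbf{Step 5: conclusion.} Letting $r\to\infty$ in \eqref{e:transport}, we see that $G_\sharp\mm_Y$ is invariant under all the $\tau_v$. These generate the right translations, so $G_\sharp\mm_Y$ is a Haar measure. Thus every tangent cone along dyadic scales is isomorphic to $\G_\Omega$, and $\Omega$ does not depend on the sequence. Any other tangent cone is a rescaling of such a one, and is isomorphic to it by a dilation. This proves (i).

The group $\G_\Omega$ satisfies $\MCP(0,N)$ and, being of step at most two, has negligible cut loci. By Rifford's theorem \cite[Thm.\ 5]{Rif}, a Carnot group with these two properties satisfies $N\ge Q+n-k$. This is (iii).\qed

\section{Examples and applications}

\subsection{Spaces satisfying the assumptions}

An $\RCD(K,N)$ space with $\sfd_R=\sfd$ has $\sfD=\sfd$. It is essentially non-branching \cite{RaS} and satisfies (H2) \cite{MN,KM}. Here $k=n$, so (H3) is void.

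A complete sub-Riemannian manifold of step two, with a smooth measure and a Riemannian reference, satisfies (H1) by \cite[Sec.\ 7.3]{BMR}, and clearly (H2). Each point $x$ has a non-empty open set of smooth points \cite{Agr}, and on it $y\mapsto\mathrm d_x\sfd^2(\cdot,y)$ is a local diffeomorphism. Hence (H3) holds with any countable dense $\mathcal Y$. In particular Theorem \ref{t:main} covers the compact fat manifolds of \cite[Sec.\ 9]{BMR}.

\subsection{Gauge spaces}

Recall from \cite{BMR} that the coefficients $\beta$ are defined by a function $\mathsf s$, through $\beta_t(\theta)=\mathsf s(t\theta)/\mathsf s(\theta)$ before the first positive zero of $\mathsf s$. The scalar model functions of \cite[Sec.\ 8]{BMR} are real-analytic.

\begin{corollary}\label{c:gauge}
Let $(X,\sfd,\mm)$ be compact, infinitesimally Hilbertian and essentially non-branching, with a reference metric satisfying \textup{(H1)--(H3)}. Suppose that $(X,\sfd,\mm,\sfD)$ satisfies $\MCP(\beta)$, or $\CD(\beta,n')$ for some $n'$, with $\mathsf s$ real-analytic. Then conclusions \textup{(i)} and \textup{(ii)} of Theorem \ref{t:main} hold.
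\end{corollary}

\begin{proof}
The gauge is bounded. On bounded intervals before the first zero of $\mathsf s$, the function $\theta\mathsf s'(\theta)/\mathsf s(\theta)$ is bounded above, say by $N'>1$. So $\beta_t\ge t^{N'}$ on the range of the gauge. Either condition then implies $\MCP(t^{N'})$, which is Ohta's $\MCP(0,N')$ by \cite[Sec.\ 3.3.1]{BMR}.
\end{proof}

\subsection{The first non-Riemannian tangent}

\begin{corollary}\label{c:gap}
In the setting of Theorem \ref{t:main}, almost every tangent cone is Euclidean if $N<5$. It is Euclidean or the Heisenberg group $\mathbb H^1$ if $N<6$, or if $n\le3$ almost everywhere. The thresholds $5$ and $6$ are sharp.
\end{corollary}

\begin{proof}
A non-abelian Carnot group has $k\ge2$ and $n-k\ge1$. So $3n-2k=k+3(n-k)$ is at least $5$, and it is at least $6$ unless $(k,n)=(2,3)$. The only sub-Riemannian Carnot group with these invariants is $\mathbb H^1$. The groups $\mathbb H^1$ and $\mathbb H^1\times\R$ satisfy the assumptions with $N=5$ and $N=6$ respectively \cite{Jui,Riz}.
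\end{proof}

\appendix

\section{Three real-variable estimates}\label{a:real}

\begin{proof}[Proof of Lemma \ref{l:elliptic}]
We use Stampacchia's duality method \cite{Sta}. Let $\chi$ be a cut-off equal to $1$ on $B_{2r}$ and supported in $B_{3r}$. Let $w\in W_0^{1,2}(B_{8r})$ satisfy $\int\la\nabla w,\nabla v\ra=\int\la\nabla u,\nabla(\chi v)\ra$ for all $v\in W_0^{1,2}(B_{8r})$. Then $\tilde u=u-w$ is harmonic on $B_{2r}$.

Let $\theta_0$ be a H\"older exponent for harmonic functions. Fix $\theta<\theta_0$ and $\sfp\in(1,2)$ with $N/\sfp'\le1-\theta$. Put $V=|\nabla w|^{\sfp-2}\nabla w$ and $A=(\fint_{B_{8r}}|V|^{\sfp'})^{1/\sfp'}$. Let $v\in W_0^{1,2}(B_{8r})$ solve $\Delta v=\operatorname{div}V$ weakly. Comparing $v$ with its harmonic replacement on a ball $B_\rho\subset B_{8r}$ gives, for $t\in(0,1)$,
\[
\fint_{B_{t\rho}}|\nabla v|^2\le Ct^{2\theta_0-2}\fint_{B_\rho}|\nabla v|^2+Ct^{-N}(\rho/r)^{2\theta-2}A^2 .
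\]
Campanato's iteration and the Poincar\'e inequality show that $\chi v$ has $\theta$-H\"older constant at most $Cr^{1-\theta}A$. Hence
\[
\int|\nabla w|^\sfp=\int\la\nabla v,\nabla w\ra=-\int\chi v\di\Delta u\le CrA\,\|\Delta u\|_{B_{4r}}\mm(B_{4r}).
\]
With the Poincar\'e inequality for $w$, this proves (i). Testing $\Delta u$ against a bump bounds the optimal constant in \eqref{e:osc}, and so bounds the second term of (ii). The first term is then bounded by (i) and Caccioppoli's inequality for $\tilde u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:carleson}]
The quantity $\osc$ is a variant of Tolsa's $\alpha$-numbers \cite{Tol}. The statement is local. By \cite{HK} there are finitely many systems of dyadic cubes such that every ball lies in a cube of comparable size from one of them. Fix one system, whose cubes of generation $j$ have size $\ell=\delta^j$, and fix a top cube. For a cube $D$ put
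\[
o(\mu,D)=\sup_v\frac1{\mm(D)}\Big|\int_Dv\di\Big(\mu-\frac{\mu(D)}{\mm(D)}\mm\Big)\Big|,
\]
where $v$ has $\theta$-H\"older constant at most $\ell(D)^{-\theta}$. It suffices to prove that $\sum_{D\ni x}o(\mu,D)^2<\infty$ a.e.

The Calder\'on--Zygmund decomposition gives $\mu=f\mm+\sum_i\mu_i$. Here $f$ is bounded, $\sum_i|\mu_i|(X)<\infty$, and $\mu_i$ has total mass zero and is carried by a cube $D_i$. The union of the $D_i$ has arbitrarily small measure. Let $f_j$ be the martingale differences of $f$. For $D$ of generation $j$,
\[
o(f\mm,D)\le C\sum_{s\ge0}\delta^{s\theta}\fint_D|f_{j+s}|,\qquad\text{hence}\qquad\sum_Do(f\mm,D)^2\mm(D)\le C\|f\|_{L^2}^2 .
\]
If $D$ is not contained in any $D_i$, then
\[
o\Big(\sum_i\mu_i,D\Big)\mm(D)\le C\sum_{D_i\subset D}\big(\ell(D_i)/\ell(D)\big)^\theta|\mu_i|(X),
\]
and the sum of these terms over such $D$ is finite. This proves the claim a.e.\ outside $\bigcup_iD_i$.
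\end{proof}

\begin{proof}[Proof of Lemma \ref{l:taylor}]
This is a simple form of Dorronsoro's theorem \cite{Dor}. Let $\Phi^\zeta$ be the mollification of $\Phi$ at scale $\zeta$ in the variable $c\in\R^l$, with a smooth even kernel. Put $L=\partial_c\Phi^\zeta$ and
\[
\sfb(\xi,\zeta)=\frac{|\Phi-\Phi^\zeta|(\xi)}\zeta+\zeta\sup_{c\in\R^l}\frac{|\partial_c^2\Phi^\zeta(\xi+(0,c))|}{(1+|c|/\zeta)^l}.
\]
The inequality is Taylor's formula for $\Phi^\zeta$. The uniform limits follow from the uniform continuity of $\partial_c\Phi$. Apply the Sobolev embedding on vertical cubes of side $\zeta$, and then Plancherel's theorem. With $\mathscr F$ the Fourier transform and $\varsigma$ the frequency dual to $c$,
\[
\int\sfb(\xi,\zeta)^2\di\xi\le C\zeta^{-2}\|\Phi-\Phi^\zeta\|_{L^2}^2+C\sum_{s=2}^{l+2}\zeta^{2s-2}\|\partial_c^s\Phi^\zeta\|_{L^2}^2\le C\int|\varsigma|^2|\mathscr F\Phi|^2\min\Big(\zeta|\varsigma|,\frac1{\zeta|\varsigma|}\Big)^2 .
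\]
The sum over $\zeta\in2^{\mathbb Z}$ is at most $C\|\partial_c\Phi\|_{L^2}^2$.
\end{proof}

\end{document}
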